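\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\query}{\textsc{Query}}

\title{A Short Proof of the $n^{4/3}$ Bound For Graph Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In graph reconstruction, the edges of a hidden connected graph have to be determined by asking for distances between pairs of vertices. Buraczewski and Gawrychowski [arXiv 2026] recently proved that, for $n$ vertices and maximum degree $\Delta$, an expected number of $n^{4/3}\cdot(\Delta\log n)^{\Oh(\log\log n)}$ queries suffices. Their algorithm builds a hierarchy of Voronoi diagrams with several interacting randomized procedures. We give a short and self-contained proof of their theorem. It uses no Voronoi diagrams: cells are cut off one ball at a time, and the center of each ball is a local minimum of a single function. The resulting bound, $n^{4/3}\cdot\Delta^{\Oh(\log\log n)}$, is slightly stronger, and equals $\tilde\Oh(n^{4/3})$ for constant $\Delta$.
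\end{abstract}

\section{Introduction}

Suppose that we know the $n$ vertices of a connected, undirected, unweighted graph, but none of its edges. An oracle reports the distance between two vertices of our choice, and the task is to list the edges after consulting it as rarely as possible. Questions of this kind arise in mapping communication networks~\cite{BEE06} and in inferring evolutionary trees~\cite{Hein89}.

Without a restriction on the degrees, a quadratic number of queries is unavoidable, as shown by Reyzin and Srivastava~\cite{RS07}. For bounded degree, Kannan, Mathieu, and Zhou~\cite{KMZ18} gave a randomized algorithm with expected query complexity $\tilde\Oh(n^{3/2})$.\footnote{The notation $\tilde\Oh$ suppresses factors polylogarithmic in $n$.} The best lower bound we know of is $\Omega(n\log n)$, due to Bastide and Groenland~\cite{BaG25}. The exponent $3/2$ was improved only recently, when Buraczewski and Gawrychowski~\cite{BuG26} achieved $n^{4/3}\cdot(\Delta\log n)^{\Oh(\log\log n)}$ expected queries for maximum degree $\Delta$. Their proof builds on the analyses of Thorup and Zwick~\cite{TZ01} and of~\cite{KMZ18}, and adds several procedures that make a recursive application possible.

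\paragraph{Our results} We reprove the theorem of Buraczewski and Gawrychowski, in a slightly stronger form, by a much shorter argument.

\begin{theorem}
\label{thm:main}
Connected graphs with $n$ vertices and maximum degree at most $\Delta$ can be reconstructed by a randomized algorithm that never errs and whose expected number of distance queries is $n^{4/3}\cdot\Delta^{\Oh(\log\log n)}$.
\end{theorem}

\noindent This implies \cite[Theorem~1.1]{BuG26} for every $\Delta$. For constant $\Delta$, the overhead over $n^{4/3}$ drops from $(\log n)^{\Oh(\log\log n)}$ to $(\log n)^{\Oh(1)}$. The algorithm runs in expected polynomial time. Its analysis consists of three short lemmas and a recurrence, and the only outside tool is the Chernoff bound.

\paragraph{Related work} Near-linear query bounds are known for random regular graphs~\cite{MZ23} and for bounded-degree graphs of bounded treelength~\cite{BaG24,KN26}.

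Our proof combines ideas from several sources. From~\cite{KMZ18} we take the reduction to small cells and the estimation of their sizes by sampling. From~\cite{BuG26} we take the outer scheme: $\Oh(\log\log n)$ rounds of refinement with essentially the same cell sizes, in which centers are found by sampling from the whole graph and then exploring locally, and the current cells are used to find neighbors. Repeatedly removing a smallest ball with $k$ remaining points is the quorum clustering of Carmi, Dolev, Har-Peled, Katz, and Segal~\cite{CDH05}. Har-Peled and Mendel~\cite{HM06} use the fact that, in a doubling metric, a smallest such ball still has few points after it is enlarged; we need an additive version, close to the bound on cell sizes in~\cite{KMZ18}. Finding a local minimum by descending from the best vertex of a random sample is due to Aldous~\cite{Aldous83} (see also~\cite{Aaronson06}). Covering all neighborhoods by carving out balls goes back to Awerbuch and Peleg~\cite{AP90}.

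\section{Preliminaries}

\paragraph{Graphs} The hidden graph is $G=(V,E)$. As in~\cite{BuG26}, the algorithm is given $V$ and the degree bound $\Delta$. Two parameters are fixed throughout:
\[
q=18\ln n \qquad\text{and}\qquad \lambda=4\Delta^3 .
\]
If $n$ is below an absolute constant, we query all pairs. We may therefore assume that $1<q\le n^{1/3}$ and $\Delta\ge2$. Constants hidden by $\Oh(\cdot)$ do not depend on $\Delta$, and $\log$ is the binary logarithm.

\paragraph{Distances and balls} Let $\delta$ be the distance in $G$. For an integer $r\ge0$, let $B(w,r)=\{v\in V:\delta(w,v)\le r\}$, and let $N(v)=B(v,1)$. There are at most $n^2$ distinct balls, and $V$ is one of them. The degree bound enters only through the inequality
\begin{equation}
\label{eq:degree}
|B(w,3)|\le 1+\Delta+\Delta(\Delta-1)+\Delta(\Delta-1)^2\le\Delta^3 .
\end{equation}
For every $r\ge1$ we also have
\begin{equation}
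\label{eq:balls}
B(w,r+2)\subseteq\bigcup_{u\in B(w,3)}B(u,r-1).
\end{equation}
Indeed, given $v\in B(w,r+2)$, take $u=v$ if $\delta(w,v)\le3$, and otherwise let $u$ be the vertex reached after three steps along a shortest path from $w$ to $v$.

\paragraph{Queries} By $\query(w,U)$ we mean asking for $\delta(w,u)$ for all $u\in U$. This takes $|U|$ queries and reveals $U\cap B(w,r)$ for every $r$.

\paragraph{Covers} Our partial knowledge of $G$ is stored in the following form.

\begin{definition}
An \emph{$M$-cover} is a family of subsets of $V$, called \emph{cells}, each of size at most $M$, together with a choice, for every vertex $v$, of one cell containing $N(v)$. This cell is the \emph{home} of $v$.
\end{definition}

\noindent Given an $M$-cover, we can find $N(v)$ with at most $M$ queries, by querying $v$ against its home.

\paragraph{Probabilistic tools} We use the Chernoff bound in the following form. If $Y$ is a sum of independent $0$-$1$ variables, then
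\begin{equation}
\label{eq:chernoff}
\E{Y}\le q/2\ \Longrightarrow\ \Prob{Y\ge q}\le n^{-3},
\qquad
\E{Y}\ge 2q\ \Longrightarrow\ \Prob{Y<q}\le n^{-3}.
\end{equation}
(Markov's inequality for $2^{Y}$ and $2^{-Y}$ gives the bounds $(\sqrt e/2)^q$ and $(2/e)^q$, respectively, and both are at most $e^{-q/6}=n^{-3}$.)

\section{Technical Overview}

It is enough to compute an $M$-cover with $M$ close to $n^{1/3}$, because then $nM$ further queries reveal every edge. We start from the single cell $V$ and repeatedly split cells into smaller ones. This section only provides intuition, and the proofs do not depend on it.

\subsection{Voronoi cells in prior work}

In~\cite{KMZ18,BuG26}, a set is split into overlapping Voronoi cells around a set of centers $A$. The cells are small if no vertex near $A$ has a large cluster, where the cluster of $w$ consists of the vertices closer to $w$ than to $A$. The number of centers needed for this is bounded by a halving argument from~\cite{TZ01}.

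Inside the recursion, testing the clusters of all $n$ vertices is too expensive. Buraczewski and Gawrychowski therefore select some centers from a sample, collect nearby vertices with large clusters by a breadth-first search, and select more centers among those. To keep finding neighbors cheap, they then perturb the centers by a branching process, so that no vertex lies in many cells. The perturbation may come close to further vertices with large clusters, in which case the search is resumed.

\subsection{This paper}

Let $U$ be the set that we want to split into cells of size about $k$. Consider a ball $B(w,r)$ of minimum radius among those containing at least $k$ vertices of $U$, where $w$ may be any vertex of $G$. Every ball of radius $r-1$ contains fewer than $k$ vertices of $U$, so by~\eqref{eq:degree} and~\eqref{eq:balls} the ball $B(w,r+2)$ contains at most $\Delta^3k$ of them. We make $U\cap B(w,r+2)$ a cell, delete $B(w,r)$ from $U$, and repeat. Every step deletes at least $k$ vertices, which bounds the number of cells. When a deletion first touches a neighborhood $N(v)\subseteq U$, the new cell contains all of $N(v)$ and becomes the home of $v$. It does not matter how many other cells contain $v$, so no perturbation is needed.

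This argument uses the minimality of $r$ only for centers within distance $3$ of $w$. Hence a \emph{local} minimum of the radius is enough. We find one by taking the best of $m$ random vertices and walking downhill, which takes at most $n/m$ moves in expectation. If the current cells have size $M$, then testing a random vertex on a sample of $U$ costs about $M/k$ queries, and a move costs about $M$ queries. The two costs balance at $m=\sqrt{nk}$. The roughly $n/k$ balls of one round then cost about $n^{3/2}M/k^{3/2}$ queries, which is $n^{4/3}$ for $k=n^{1/9}M^{2/3}$. After $\Oh(\log\log n)$ such rounds the cell size is about $n^{1/3}$.

\section{Auxiliary Procedure for Finding a Center}

In this section we are given an $M$-cover $\cC$, a real number $k\ge n^{1/3}$, and a set $U\subseteq V$ with $4k\le|U|\le M$. We look for a center and a radius with the following property.

\begin{definition}
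A pair $(w,r)$ is \emph{good} if $|U\cap B(w,r)|\ge k$ and $|U\cap B(w,r+2)|\le\lambda k$.
\end{definition}

Procedure \textsc{Find-Ball} (Algorithm~\ref{alg:ball}) measures balls on a random subset $X\subseteq U$. Provided that $|X|\ge q$, we define for every $w\in V$
\[
\rho(w)=\min\{r:|X\cap B(w,r)|\ge q\}.
\]
One value of $\rho$ is computed by $\query(w,X)$. We call an iteration of the outer loop an \emph{attempt}. Every attempt uses fresh randomness.

\begin{algorithm}
\caption{Finding a good pair by local search.}
\label{alg:ball}
\begin{algorithmic}[1]
\Function{Find-Ball}{$\cC,U,k$}
  \Loop
    \State $X\gets$ a subset of $U$ containing each vertex independently with probability $\frac{q}{2k}$
    \If{$|X|\ge q$}
      \State draw $m=\lceil\sqrt{nk}\,\rceil$ vertices from $V$, uniformly and independently
      \State $w\gets$ a drawn vertex with the smallest value of $\rho$\label{line:start}
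      \While{some $u\in B(w,3)$ has $\rho(u)<\rho(w)$}\label{line:test}\Comment{$B(w,3)$ is found using $\cC$}
        \State $w\gets u$
      \EndWhile
      \State $\query(w,U)$\label{line:check}
      \If{$(w,\rho(w))$ is good}
        \State \Return $(w,\rho(w))$
      \EndIf
    \EndIf
  \EndLoop
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:success}
Each attempt returns with probability at least $\frac12$.
\end{lemma}

\begin{proof}
By~\eqref{eq:chernoff} and a union bound over the at most $n^2$ balls, with probability at least $1-\frac1n$ every ball $B$ satisfies:
\begin{itemize}
\item[(a)] if $|U\cap B|<k$, then $|X\cap B|<q$;
\item[(b)] if $|U\cap B|\ge4k$, then $|X\cap B|\ge q$.
\end{itemize}
Suppose that this happens. Applying (b) to $B=V$ gives $|X|\ge q$. Let $w$ be the vertex at which the inner loop stops, and let $r=\rho(w)$. We have $r\ge1$ because $q>1$, and $|U\cap B(w,r)|\ge k$ by (a).

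Every $u\in B(w,3)$ has $\rho(u)\ge r$. Thus $|X\cap B(u,r-1)|<q$, and so $|U\cap B(u,r-1)|<4k$ by (b). Now~\eqref{eq:degree} and~\eqref{eq:balls} give $|U\cap B(w,r+2)|\le\Delta^3\cdot4k=\lambda k$. Hence $(w,r)$ is good.
\end{proof}

\begin{lemma}
\label{lem:ball}
Procedure \textnormal{\textsc{Find-Ball}} returns a good pair after $\Oh\bigl((\lambda+\log n)\,M\sqrt{n/k}\bigr)$ queries in expectation.
\end{lemma}

\begin{proof}
Only a good pair can be returned. By Lemma~\ref{lem:success}, the $i$-th attempt is made with probability at most $2^{1-i}$, so it suffices to bound the expected cost of one attempt.

Line~\ref{line:start} costs $m|X|$ queries, which in expectation is at most $2\sqrt{nk}\cdot\frac{qM}{2k}=qM\sqrt{n/k}$. Line~\ref{line:check} costs at most $M$ queries. For one test in line~\ref{line:test}, we find $B(w,3)$ by a breadth-first search, spending at most $M$ queries per vertex, and then evaluate $\rho$ on it, spending $|X|\le M$ queries per vertex. By~\eqref{eq:degree}, a test costs at most $2\Delta^3M$ queries.

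It remains to count the tests. Fix $X$ with $|X|\ge q$, and list $V$ as $v_1,\dots,v_n$ in nondecreasing order of $\rho$. Each move of $w$ decreases $\rho$, and so leads to an earlier vertex of the list. If there are at least $j$ moves, then $v_1,\dots,v_j$ all have smaller values than the starting vertex, and hence none of them was drawn. The expected number of moves is therefore at most
\[
\sum_{j=1}^{n}\Bigl(1-\frac jn\Bigr)^m\le n\int_0^1(1-x)^m\,dx=\frac{n}{m+1}\le\sqrt{n/k}.
\]
There is one more test than there are moves, and $\sqrt{n/k}\ge1$, so the lemma follows.
\end{proof}

\section{Recursive Algorithm}

\subsection{Algorithm for splitting the cells}

Procedure \textsc{Refine} (Algorithm~\ref{alg:refine}) turns a cover $\cC$ into a new cover $\cC'$. While it processes a cell $S$, the set $U$ is the part of $S$ that has not been deleted, and $P$ consists of the vertices whose old home is $S$ and which still need a new one.

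\begin{algorithm}
\caption{Turning an $M$-cover into a $\lambda k$-cover.}
\label{alg:refine}
\begin{algorithmic}[1]
\Function{Refine}{$\cC,k$}
  \State $\cC'\gets\emptyset$
  \For{$S\in\cC$}
    \State $U\gets S$, \ $P\gets\{v\in V:\text{the home of $v$ in $\cC$ is $S$}\}$
    \While{$|U|\ge4k$}
      \State $(w,r)\gets\Call{Find-Ball}{\cC,U,k}$
      \State add the cell $U\cap B(w,r+2)$ to $\cC'$, as the home of all vertices of $P\cap B(w,r+1)$
      \State $P\gets P\setminus B(w,r+1)$
      \State $U\gets U\setminus B(w,r)$
    \EndWhile
    \State add the cell $U$ to $\cC'$, as the home of all vertices of $P$\label{line:last}
  \EndFor
  \State \Return $\cC'$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:refine}
Let $n^{1/3}\le k\le M$, and let $\cC$ be an $M$-cover with at most $c$ cells. Then \textnormal{\textsc{Refine}} returns a $\lambda k$-cover with at most $2cM/k$ cells, and its expected number of queries is
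\[
\Oh\bigl((\lambda+\log n)\,cM^2n^{1/2}k^{-3/2}\bigr).
\]
\end{lemma}

\begin{proof}
Fix a cell $S$. We maintain the invariant that $N(v)\subseteq U$ for every $v\in P$. It holds initially, by the definition of a home. Consider an iteration of the while loop and a vertex $v\in P$.
\begin{itemize}
\item If $\delta(w,v)\le r+1$, then $N(v)\subseteq U\cap B(w,r+2)$, so the new cell is a correct home for $v$.
\item If $\delta(w,v)\ge r+2$, then $N(v)$ is disjoint from $B(w,r)$, so it is still contained in $U$ after the deletion.
\end{itemize}
Thus the invariant is preserved, and the homes assigned in line~\ref{line:last} are correct as well. Every vertex receives a new home when its old one is processed. A cell created in the loop has size at most $\lambda k$ because $(w,r)$ is good, and the last cell has size less than $4k\le\lambda k$. Hence $\cC'$ is a $\lambda k$-cover.

Each iteration deletes at least $k$ vertices from $U$. So $S$ causes at most $M/k$ calls to \textsc{Find-Ball} and produces at most $M/k+1\le2M/k$ cells. No queries are needed outside these calls, since $P\subseteq U$ and \textsc{Find-Ball} has already performed $\query(w,U)$. In total there are at most $cM/k$ calls, and Lemma~\ref{lem:ball} bounds the expected cost of each, conditioned on everything that precedes it.
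\end{proof}

\subsection{Analysis of the recurrence}

The complete procedure is Algorithm~\ref{alg:main}. Its parameters are
\[
k_d=n^{\frac13+(\frac23)^{d+1}}\qquad\text{and}\qquad D=\bigl\lceil\log_{3/2}\log n\bigr\rceil .
\]
The sequence $k_d$ decreases from $k_0=n$, stays above $n^{1/3}$, and satisfies
\begin{equation}
\label{eq:schedule}
k_{d+1}^{3/2}=n^{1/6}k_d\qquad\text{and}\qquad k_D\le n^{\frac13+\frac1{\log n}}=2n^{1/3}.
\end{equation}

\begin{algorithm}
\caption{Reconstructing the graph.}
\label{alg:main}
\begin{algorithmic}[1]
\Function{Reconstruct}{$V$}
  \State $\cC_0\gets\{V\}$, with $V$ as the home of every vertex
  \For{$d=0,\dots,D-1$}
    \State $\cC_{d+1}\gets\Call{Refine}{\cC_d,k_{d+1}}$
  \EndFor
  \State query every vertex against its home in $\cC_D$\label{line:final}
  \State \Return the pairs found to be at distance $1$
\EndFunction
\end{algorithmic}
\end{algorithm}

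\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that $\cC_d$ is a $\lambda k_d$-cover with at most $(2\lambda)^d\,n/k_d$ cells. This is clear for $d=0$, and the inductive step is Lemma~\ref{lem:refine} with $M=\lambda k_d$, $c=(2\lambda)^d\,n/k_d$, and $k=k_{d+1}$. In particular, $\cC_D$ is always a cover, so the output is always $E$.

For these values, \eqref{eq:schedule} gives
\[
cM^2n^{1/2}k^{-3/2}=\lambda^2(2\lambda)^d\,n^{3/2}\cdot\frac{k_d}{k_{d+1}^{3/2}}=\lambda^2(2\lambda)^d\,n^{4/3}.
\]
Summing the bound of Lemma~\ref{lem:refine} over $d<D$, the calls to \textsc{Refine} use $\Oh\bigl((2\lambda)^{D+2}\,n^{4/3}\log n\bigr)$ queries in expectation. Line~\ref{line:final} adds at most $n\cdot\lambda k_D\le2\lambda n^{4/3}$ queries. Since $\Delta\ge2$, we have $2\lambda\le\Delta^6$ and $\log n\le\Delta^{\log\log n}$. As $D=\Oh(\log\log n)$, the expected total is $n^{4/3}\cdot\Delta^{\Oh(\log\log n)}$.
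\end{proof}

\end{document}
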